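# Goldstino-Soliton Interactions: An Exact Low Energy Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the non-derivative interaction of Goldstinos with a stable soliton in four dimensions, for any number of supersymmetries and without expanding in the coupling constant. It is independent of spin and linear in the long range charges of the soliton. Its helicity preserving part is non-zero in an explicit monopole model, but vanishes whenever the stable states span the space of electric and magnetic charges. If central charges act trivially on the massless fields, it also vanishes whenever there are more than two supersymmetries or one is unbroken. When only Goldstinos and photons are massless, causality gives a sharp upper bound on it. These results settle the supersymmetric case of the mechanism of Lambert and West and show that it cannot reproduce the interactions of neutrinos.

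## 1. Introduction

Volkov and Akulov suggested that the neutrino is the Goldstone particle of broken supersymmetry [1]. The idea was abandoned when de Wit and Freedman showed that the resulting low energy theorems conflict with experiment [2].

Lambert and West reopened the question [3]. They showed, for an internal symmetry and at lowest order in the coupling, that Goldstone/soliton scattering at zero momentum is given by the long range tail of the broken symmetry variation of the soliton. It therefore need not vanish. They expected the same to hold for supersymmetry. Since charged states on a wrapped M-fivebrane are solitons, they proposed that the neutrinos of a brane world are the Goldstinos of one or several broken supersymmetries. They did not derive the supersymmetric statement or compute a non-vanishing Goldstino amplitude.

For scalars, non-vanishing soft limits are now described by geometric soft theorems [4], recently extended to axions scattering off a dyon [5]. For Goldstinos the closest results concern $\mathcal N=1$ supersymmetry and elementary matter. A Fermi interaction proportional to electric charge is present in the Fayet-Iliopoulos model [6]. This effect of a massless photon goes back to the early literature [2,7], and we do not claim it as new. Luty and Pontón found a dimension six Goldstino/vector coupling proportional to a $D$-term [8], while Clark, Lee, Love and Wu showed that no such photon coupling can be built from the covariant quantities of the standard realisation [9]. Dumitrescu and Seiberg showed that an $\mathcal N=1$ Fayet-Iliopoulos term excludes magnetic charges [10]. Related obstructions were found in particular $\mathcal N=2$ models [11].

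Here we treat arbitrary stable solitons, including dyons of any spin, with any number of broken and unbroken supersymmetries. We find the amplitude at zero momentum exactly. We then show that the supersymmetry algebra restricts it severely. In particular, under a condition on central charges stated below, three Goldstinos cannot have a helicity preserving Fermi interaction with any stable state.

Section two sets up the low energy theory. Section three derives the amplitude and gives examples. Section four obtains the vanishing theorems and the upper bound, and section five applies them to branes.

## 2. Solitons and Goldstinos at Low Energy

We work in four dimensions with signature $(+,-,-,-)$ and write $\sigma^\mu=(1,\vec\sigma)$, $\tilde\sigma^\mu=(1,-\vec\sigma)$ and $\psi^c=i\sigma_2\psi^*$. There are $\mathcal N$ rigid supersymmetries, broken or not, with Weyl parameters $\epsilon_I$. The massless fields are Weyl fermions $\psi^A$, real scalars $\phi^i$ and $n$ Abelian vectors $A^a$. We usually suppress the indices $I$ and $A$. The charges of a soliton are defined by its long range fields,

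$$
\vec{\mathcal F}^a\equiv\vec E^a+i\vec B^a\to\frac{z^a\,\hat r}{4\pi r^2},\qquad \phi^i\to-\frac{s^i}{4\pi r}. \tag{2.1}
$$

We make three assumptions.

1. The massless fields are neutral, and their mutual interactions have dimension at least five. The second condition follows from the first if there are no massless scalars.
2. The soliton is a stable, finite multiplet of degenerate states with the same $z^a$ and $s^i$, separated by a gap from other massive states with these charges. The multiplet may contain both bosons and fermions.
3. Below the gap the theory has a local effective action, invariant under local supersymmetry transformations built from gauge covariant quantities.

At these energies the core is not resolved, so the soliton is represented by a heavy particle field $\Psi$. We use a duality frame in which it is electric. Such a frame exists because a $U(n)$ rotation of the $\mathcal F^a$ makes any given $z$ real.

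We give $\phi$, $A$ and $\partial$ dimension 1, and $\psi$ and $\Psi$ dimension $3/2$. The *weight* of a term in the Lagrangian is its dimension minus four. Then $L=L_0+L_{1/2}+L_1+\dots$, with

$$
L_0=\tfrac12(E^2-B^2)+\tfrac12(\partial\phi)^2+i\psi^\dagger\sigma^\mu\partial_\mu\psi+i\Psi^\dagger\partial_t\Psi-(z^aA^{a0}+s^i\phi^i)\Psi^\dagger\Psi. \tag{2.2}
$$

The coefficients in $L$ are the exact low energy constants. We make no assumption about the strength of the microscopic coupling.

We remove by field redefinitions all operators of weight at most two which vanish on the lowest order field equations, up to a total derivative. The reduction is the standard one [12]. In particular it removes every operator of the form $F\psi^\dagger\partial\psi$. The remaining operators which contain $\psi$ and at most one pair $\Psi^\dagger\Psi$ are the following, with their conjugates.

| Weight | Operators |
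|---|---|
| $1/2$ | $\Psi^\dagger (Y\psi)\Psi$ |
| $1$ | $F\psi\psi$, $\ \phi^2\psi\psi$ |
| $3/2$ | soliton operators linear in $\psi$ |
| $2$ | $\phi F\psi\psi$, $\ \phi^3\psi\psi$, $\ \phi^{[i}\partial_\mu\phi^{j]}\psi^\dagger\sigma^\mu\psi$, four-$\psi$ terms, $\ L_{\rm F}$ |

Here $L_{\rm F}$ is the non-derivative, or Fermi, interaction

$$
L_{\rm F}=-\Psi^\dagger\left[\psi^\dagger\mathcal G\psi+\tfrac12\left(\psi^\dagger\mathcal H\psi^c+{\rm h.c.}\right)\right]\Psi. \tag{2.3}
$$

The matrices $\mathcal G$ and $\mathcal H$ may act on flavour, on spin and on the soliton multiplet. Reality of the action makes $\mathcal G$ Hermitian.

We grade the supersymmetry transformations by the amount they raise the dimension. Covariance allows

$$
\delta_{-3/2}\psi=f\epsilon,\qquad \delta_{-1/2}\psi=\phi^ie_i\epsilon,\qquad \delta_0\Psi=R(\epsilon)\Psi,
$$

$$
\delta_{1/2}\psi=-ic_a\,\vec\sigma\cdot\vec{\mathcal F}^a\epsilon+ib_i\,\tilde\sigma^\mu\partial_\mu\phi^i\,\epsilon^c+\phi^i\phi^je_{ij}\epsilon, \tag{2.4}
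$$

together with $\delta_{1/2}A$ and $\delta_{1/2}\phi$, which are linear in $\psi$. There is nothing else up to weight $1/2$. The coefficients $f,c_a,b_i,e_i,e_{ij}$ are matrices from the index $I$ to the index $A$. The kernel of $f$ gives the unbroken supersymmetries. The components of $\psi$ in the image of $f$ are the Goldstinos $\lambda$.

The constants $f$, $c_a$ and $b_i$ belong to the vacuum sector, so they are the same for all solitons. A change of duality frame is a Legendre transformation. In the cubic vertices, and in the linear part of (2.4), it only rotates the $\mathcal F^a$. It therefore does not restore the cubic operators we removed, and $c_az^a$ is independent of the frame.

## 3. Goldstino/Soliton Scattering at Zero Momentum

We impose invariance of the action weight by weight, keeping the terms linear in $\psi$. Such a term is a total derivative only if the coefficient of $\psi$ vanishes once all derivatives have been moved off $\psi$.

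At weight $-1$ the variation is $\delta_{-3/2}L_{1/2}$, so

$$
Yf=0. \tag{3.1}
$$

At weight $-1/2$ it is $\delta_{-3/2}L_1+\delta_{-1/2}L_0$. The three contributions are proportional to $F$, $\phi^2$ and $\partial\phi$, so each vanishes separately. Hence $e_i=0$, and no Goldstino appears in $L_{1/2}$ or $L_1$.

At weight $1/2$ the variation is

$$
\delta_{-3/2}L_2+\delta_0L_{1/2}+\delta_{1/2}L_0. \tag{3.2}
$$

For the terms quadratic in the fields we use

$$
\sigma^\mu\partial_\mu(\vec\sigma\cdot\vec{\mathcal F})=\nabla\cdot\vec E+\vec\sigma\cdot(\partial_t\vec E-\nabla\times\vec B),
$$

which follows from the Bianchi identity. These terms cancel precisely when

$$
\delta_{1/2}A^{a\mu}=-(\psi^\dagger\sigma^\mu c_a\epsilon+{\rm h.c.}),\qquad \delta_{1/2}\phi^i=-(\psi^\dagger b_i\epsilon^c+{\rm h.c.}). \tag{3.3}
$$

The cubic terms without $\Psi$ are proportional to $\phi F$, $\phi^3$, $\phi^{[i}\partial\phi^{j]}$ and, from $e_{ij}$, $\partial(\phi^i\phi^j)$. Again each vanishes separately. So no Goldstino appears in the first three operators of weight two.

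There remain the terms containing $\Psi^\dagger\Psi$. By (3.1), $\delta_0L_{1/2}$ contains no Goldstino. The coefficient of $\lambda^\dagger$ therefore comes only from (2.3) and from inserting (3.3) in the last term of (2.2). It is the projection on the Goldstinos of

$$
(c_az^a-\mathcal Gf)\,\epsilon+(b_is^i-\mathcal Hf^*)\,\epsilon^c .
$$

This must vanish for all $\epsilon$. Writing $G$ and $H$ for the restrictions of $\mathcal G$ and $\mathcal H$ to the Goldstinos, we find

$$
\boxed{\ f^\dagger Gf=f^\dagger c_a\,z^a,\qquad f^\dagger Hf^*=f^\dagger b_i\,s^i.\ } \tag{3.4}
$$

These equations determine $G$ and $H$. Both act as the identity on spin and on the soliton multiplet.

We must still show that they give the whole amplitude. Let the Goldstino have energy $\omega$ and fixed scattering angle $\theta$, and normalise its spinor to $u^\dagger u=1$. By dimensional analysis, a graph whose vertices have total weight $\nu$ contributes $\omega^{\nu-2}$ to the $T$-matrix, up to logarithms. This holds for any number of loops. The vertices of weight zero are summed by shifting the fields by (2.1).

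We have seen that a Goldstino can only end on a vertex of weight at least $3/2$. If the two external Goldstinos end on different vertices, then $\nu\ge3$. If they end on the same vertex, its weight is at least two. Also $\nu$ is an integer, since the number of $\psi$ legs is even. So the only graphs with $\nu<3$ consist of one vertex of weight two. A four-$\psi$ vertex gives a scaleless loop, which vanishes. This leaves (2.3).

The cross sections for flavour $A\to B$, without and with helicity flip, are therefore

$$
\frac{d\sigma}{d\Omega}=\frac{\omega^2}{4\pi^2}|G_{BA}|^2\cos^2\frac\theta2,\qquad
\frac{d\sigma_{\rm flip}}{d\Omega}=\frac{\omega^2}{4\pi^2}|H_{BA}|^2\sin^2\frac\theta2. \tag{3.5}
$$

All corrections carry further powers of $\omega$. Equations (3.4) and (3.5) are the low energy theorem.

To compare with [3], suppose there are no massless scalars and insert (2.1) in (2.4). This gives

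$$
\delta\lambda\to\left(1-iG\,\frac{\vec\sigma\cdot\hat r}{4\pi r^2}\right)f\epsilon. \tag{3.6}
$$

Thus the amplitude is indeed the tail of the broken symmetry variation of the soliton. For a fermion the relevant tail is $1/r^2$, and we have now established the rule to all orders in the coupling.

As a check, consider $\mathcal N=1$ QED with a Fayet-Iliopoulos term, in the phase with a massless photon. At tree level the Goldstino is the photino, $c=1$ and $|f|=|D|$. So (3.4) predicts $|G|=|q/D|$ for an electron of charge $q$ and mass $m$. On the other hand, exchange of the two selectrons, with $m^2_{1,2}=m^2\mp qD$, gives the contact potential

$$
\frac{q^2}{2}\left[\frac{1-\vec\sigma\cdot\vec\sigma'}{m^2-m_1^2}-\frac{1+\vec\sigma\cdot\vec\sigma'}{m^2-m_2^2}\right]=\frac qD, \tag{3.7}
$$

where $\vec\sigma'$ acts on the electron. The spin dependence cancels and the magnitude agrees.

We can also exhibit a topological soliton with $G\neq0$. Take an $\mathcal N=1$ theory with gauge group $SU(2)\times U(1)'$, an adjoint $\Phi^r$, a singlet $X$, superpotential $X(\Phi^r\Phi^r-v_0^2)$ and a Fayet-Iliopoulos term for $U(1)'$. No field carries $U(1)'$ charge. Add a small gauge kinetic term proportional to $i\Phi^rW^rW'$, normalised so that for real $\Phi$ it contains

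$$
\frac{\kappa}{v_0}\,\Phi^r\left(\vec E'\cdot\vec B^r+\vec B'\cdot\vec E^r\right).
$$

In the vacuum $\Phi$ is real and only the $U(1)'$ auxiliary field $D$ is non-zero. The Goldstino is therefore the $U(1)'$ gaugino. Each $\kappa$ vertex is linear in the $U(1)'$ multiplet, so no operator with two Goldstinos is induced at first order in $\kappa$. To this order $c_a$ is 1 for the $U(1)'$ photon and 0 for the other one.

The theory has 't Hooft-Polyakov monopoles. For magnetic charge $p$, Gauss' law gives a $U(1)'$ electric flux $-\kappa p$, as in the Witten effect [13]. Hence, at tree level and to first order in $\kappa$, the lightest such monopole has

$$
|G|=|\kappa\,p/D|\neq0. \tag{3.8}
$$

## 4. Constraints on the Fermi Interaction

We now study the matrix

$$
\Xi(z)=f^\dagger c_az^a .
$$

By (3.4) it equals $f^\dagger Gf$ when $z$ is the charge of a stable state. It is then Hermitian, and it vanishes only if $G$ does.

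### 4.1 Magnetic Charges

Let $\Gamma\subset\mathbb C^n$ be the real span of the charges of the stable states. Then $\Xi(z)$ is Hermitian for all $z\in\Gamma$. But $\Xi$ is complex linear. If both $z$ and $iz$ lie in $\Gamma$, then $\Xi(z)$ and $i\,\Xi(z)$ are both Hermitian, so $\Xi(z)=0$.

In particular, **if the stable states span the space of electric and magnetic charges, then $G=0$ for every one of them.** With a single photon it is enough that two stable states have non-zero Dirac pairing. This extends the result of [10] to any $\mathcal N$ and any pattern of breaking.

### 4.2 Extended Supersymmetry

So far we have not used the algebra. We now assume that central charges act trivially on the massless fields. On gauge invariant functions of these fields we then have, on shell,

$$
[\delta_1,\delta_2]=2i\left(\epsilon_1^\dagger\sigma^\mu\epsilon_2-\epsilon_2^\dagger\sigma^\mu\epsilon_1\right)\partial_\mu. \tag{4.1}
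$$

The solitons may still carry central charges.

We need a fact about local forms. By a local form we mean a formal power series in $\phi$, $\psi$, $F$ and their derivatives, with no explicit $x$ dependence, taken modulo the field equations of the vacuum sector. The fact is this:

> A closed local 0-form is constant. A closed local 1-form is a constant form plus $d$ of a local 0-form. A closed local 2-form which begins at second order in the fields is $d$ of a local 1-form.

It is a version of a known result on characteristic cohomology [14], but there is a short direct proof. Let the lowest non-constant term of a closed form contain $m$ fields. This term is closed modulo the free field equations. Evaluated on plane waves it is a polynomial in $m$ pairs of commuting spinors, and every polynomial with the correct helicities and permutation symmetry arises in this way [15].

Arrange the spinors into $2\times m$ matrices $u$ and $\tilde u$. Then $d$ acts as $P\wedge$, where $P=u\tilde u^T$ is the total momentum. This is the Koszul complex of the four components of $P$. Over a polynomial ring it is exact in all degrees below the codimension of the variety $P=0$ [16]. Projecting on the helicities and the permutation symmetry preserves exactness.

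The matrices $u$ of rank $r$ have codimension $(2-r)(m-r)$, and $P=0$ then imposes $2r$ linear conditions on $\tilde u$. For $r=0,1,2$ the totals are $2m$, $m+1$ and $4$. So the codimension is two for $m=1$ and at least three for $m\ge2$. In each of the stated cases the lowest term is therefore exact, or zero for a 0-form. Subtracting it and repeating proves the claim.

Now fix a soliton and work in its electric frame. Let $\Omega$ be the dual field strength $z^a*(\partial L/\partial F^a)$, normalised so that its linear part has magnetic field $z^a\vec E^a$ and electric field $-z^a\vec B^a$. In the vacuum sector it is closed by the field equations.

From (3.3) and the Weyl equation, the part of $\delta\Omega$ linear in the fields is $d$ of the 1-form

$$
i\,\psi^\dagger\sigma^\mu c_az^a\epsilon+{\rm h.c.} \tag{4.2}
$$

There are no other linear terms. Those with at most one derivative could only come from Goldstino vertices $F\psi\psi$ or $F\psi^\dagger\partial\psi$, which are absent. Those with $k\geq2$ derivatives are excluded because, on the free shell, $\partial^k\psi$ has spin $(\frac{k+1}2,\frac k2)$ and cannot combine with one spinor into a 2-form. By the fact just proved, $\delta\Omega$ is $d$ of a local 1-form whose linear part is (4.2).

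Next put $\epsilon=\vartheta\varepsilon$, with $\vartheta$ a real odd constant and $\varepsilon$ commuting, and write $\delta=\vartheta Q$. Then

$$
Q\Omega=d\alpha,\qquad Q^2=v^\mu\partial_\mu=d\iota_v+\iota_vd,\qquad v^\mu=-2i\,\varepsilon^\dagger\sigma^\mu\varepsilon,
$$

for a local 1-form $\alpha$. The operator $Q$ acts on components and commutes with $d$ and $\iota_v$. Acting with $Q$ on the first equation shows that $Q\alpha-\iota_v\Omega$ is closed. Hence

$$
Q\alpha=\iota_v\Omega+\zeta+d\varphi, \tag{4.3}
$$

with $\zeta$ constant and $\varphi$ local. We evaluate (4.3) in the vacuum, using (4.2) and $Q\psi=f\varepsilon$. Since $\Xi$ is Hermitian this gives

$$
\zeta^\mu=-2i\,\varepsilon^\dagger\,\Xi\,\sigma^\mu\varepsilon. \tag{4.4}
$$

Acting with $Q$ on (4.3) gives $d(\iota_v\alpha-Q\varphi)=0$, so $Q\varphi=\iota_v\alpha$ up to a constant. Acting with $Q$ once more and using (4.3), we obtain $\iota_vd\varphi=\iota_v(\zeta+d\varphi)$. Therefore

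$$
v\cdot\zeta=0\quad\text{for all }\varepsilon. \tag{4.5}
$$

This is the Fierz identity which governs the existence of Green-Schwarz strings [17]. Here it constrains a scattering amplitude.

To solve it, diagonalise $\Xi$ by a unitary change of basis, with eigenvalues $\xi_I$. The vectors $n_I^\mu=\varepsilon_I^\dagger\sigma^\mu\varepsilon_I$ are arbitrary future pointing null vectors, and (4.5) becomes $\sum_{I<J}(\xi_I+\xi_J)\,n_I\cdot n_J=0$. Taking only two of them to be non-zero, we conclude that

$$
\boxed{\ \xi_I+\xi_J=0\quad\text{for all }I\neq J.\ } \tag{4.6}
$$

For $\mathcal N=1$ there is no condition. For $\mathcal N=2$, $\Xi$ is traceless. For $\mathcal N\ge3$ the only solution is $\Xi=0$. An unbroken supersymmetry is a null vector of $\Xi=f^\dagger Gf$, and then (4.6) makes all the other eigenvalues vanish too.

Thus **$G$ vanishes for every stable state unless $\mathcal N\le2$ and supersymmetry is completely broken.**

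Both remaining cases occur at tree level. We gave $\mathcal N=1$ examples above. In $\mathcal N=2$ QED with a Fayet-Iliopoulos term, the two selectrons in (3.7) exchange roles for the second gaugino. The eigenvalues of $G$ are then $\pm q/D$, in agreement with (4.6).

### 4.3 An Upper Bound

Suppose now that all supersymmetries are broken, that (4.1) holds, and that the only massless fields are Goldstinos and photons. Then $f$ is invertible and $Gf=c_az^a$. We add the usual causality requirement that long wavelength modes in a weak background do not travel faster than light [18]. Arguments of this kind have been used to bound other Goldstino couplings [19].

A constant field strength solves the field equations. In this background

$$
\delta\lambda=U\epsilon,\qquad U=f-ic_a\vec\sigma\cdot\vec{\mathcal F}^a+O(F^2).
$$

Every constant $\lambda$ therefore solves the linearised equation, and there is no mass term. No tensor of odd rank can be built from $F$, so the one-derivative Lagrangian is $i\lambda^\dagger K^\mu\partial_\mu\lambda$. In our basis $K^\mu$ has no term linear in $F$, and Lorentz covariance gives

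$$
K^\mu=\sigma^\mu+k_{ab}\Sigma^\mu_{ab}+\sigma^\mu Z+Z^\dagger\sigma^\mu+O(F^3),\qquad
\Sigma^\mu_{ab}=(\vec\sigma\cdot\vec{\mathcal F}^a)^\dagger\sigma^\mu(\vec\sigma\cdot\vec{\mathcal F}^b). \tag{4.7}
$$

Here the $k_{ab}$ are flavour matrices, and $Z$ is quadratic in $\mathcal F$ and free of $\mathcal F^*$.

The term in the Noether supercurrent which is linear in $\lambda$ and has no derivatives is $J^\mu=-i\epsilon^\dagger U^\dagger K^\mu\lambda+{\rm h.c.}$ Therefore

$$
\delta_1J_2^\mu=i\epsilon_1^\dagger U^\dagger K^\mu U\epsilon_2-i\epsilon_2^\dagger U^\dagger K^\mu U\epsilon_1. \tag{4.8}
$$

The matrix $U$ has no $\mathcal F^*\mathcal F$ term, because that product has spin $(1,1)$. So the $\mathcal F^*\mathcal F$ part of $U^\dagger K^\mu U$ is $(f^\dagger k_{ab}f+c_a^\dagger c_b)\Sigma^\mu_{ab}$.

Now $\delta_1J_2^\mu$ is a Noether current for the translation (4.1). On a localised solution its charge, relative to the vacuum, equals that of the energy-momentum tensor. Take a weak, circularly polarised wave packet of long wavelength, made of any combination of the photons. Then $\mathcal F$ has frequencies of one sign, so only the $\mathcal F^*\mathcal F$ terms contribute to a conserved charge at second order. For the Maxwell field $2T^{\mu\nu}\sigma_\nu=\Sigma^\mu_{aa}$. Comparing the two charges gives the sum rule

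$$
f^\dagger k_{ab}f+c_a^\dagger c_b=\delta_{ab}\,\mathbb 1. \tag{4.9}
$$

Finally, let a Goldstino move along $x^3$ through the constant background, so that $u=(1,0)^T$ at lowest order. In first order perturbation theory $Z$ drops out, since $(1-\sigma_3)u=0$. The velocities are the eigenvalues of

$$
1-2k_{ab}\,\bar w^aw^b,\qquad w^a=\mathcal F^a_1+i\mathcal F^a_2 .
$$

The direction of $w$ in $\mathbb C^n$ is arbitrary, so causality requires $k_{ab}\bar w^aw^b\ge0$ for all $w$. We choose $w$ proportional to $z$ and use (4.9). The result is

$$
\boxed{\ f^\dagger G^2f\le|z|^2\,\mathbb 1.\ } \tag{4.10}
$$

For $\mathcal N=1$ the vacuum energy is $\mathcal E=|f|^2/2$, and the bound reads $|G|\le|z|/\sqrt{2\mathcal E}$. It is saturated by (3.7) in the limit of weak coupling, so the constant cannot be improved.

## 5. Applications to Branes

### 5.1 The M-fivebrane on a Riemann Surface

Part of the evidence offered in [3] came from the M-fivebrane description of $\mathcal N=2$ Yang-Mills theory. The massless gauginos were identified with Goldstinos, although they have Yukawa couplings to the $W^\pm$ multiplets. The solitonic nature of the $W^\pm$ was proposed as the explanation.

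Equation (3.1) shows that a Goldstino has no such coupling, even to a soliton. In fact (3.4) says more. For an unbroken parameter $\epsilon$ it gives $f^\dagger c_az^a\epsilon=0$. As $\epsilon$ runs over the two unbroken supersymmetries and $z$ over the $W^\pm$ charges, the vectors $c_az^a\epsilon$ span all the gauginos. Hence $f$ has no gaugino component.

These fermions are therefore not Goldstinos of any supersymmetry of the four-dimensional theory with a finite decay constant. There is no conflict with type IIA string theory for the solitons to resolve.

### 5.2 Goldstino Neutrinos

In the realistic scenario of [3] all supersymmetry is broken, there are no massless scalars, and the charged particles are solitons. Then $H=0$, and $G$ is the only possible Fermi interaction. There are three separate obstructions to identifying the Goldstinos with neutrinos.

First, if the solitons span the space of electric and magnetic charges, as they do for the fivebrane on a Riemann surface, then $G=0$ by section 4.1.

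Second, three Goldstino neutrinos require $\mathcal N\ge3$. With the algebra (4.1), section 4.2 then gives $G=0$ whatever the spectrum.

Third, when $G$ is non-zero it is independent of spin and linear in the gauge charges. The Fermi interaction of neutrinos with electrons depends on spin, so no choice of charges reproduces it. Moreover, with a single photon the forward amplitudes cancel in neutral matter, whereas electron neutrinos feel the potential $\sqrt2\,G_Fn_e$ [20]. This last obstruction uses only the three assumptions of section two.

## 6. Conclusions

We have derived the supersymmetric form of the relation proposed by Lambert and West, to all orders in the coupling. Goldstinos can have non-derivative interactions with solitons, and (3.8) is an example. However, the interaction depends only on the long range charges, so it is the same for a soliton as for an elementary particle. Its helicity preserving part is restricted by the magnetic spectrum, by the number of supersymmetries and by causality. It cannot account for the weak interactions of neutrinos.

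Our results concern rigid supersymmetry and energies below the excitation gap of the target. The argument of section 4.2 does not cover spontaneously broken central charges, such as the transverse translations of a flat brane, although (3.4) and section 4.1 do. We have not bounded the helicity flip coupling $H$, which requires massless scalars. It would be interesting to extend (4.6) and (4.10) to these cases.
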